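\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\icone}{\bone_{\cC_1}}
\newcommand{\ictwo}{\bone_{\cC_2}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\title{Two iterations suffice: a short proof that random initializations\\ help in variational community detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mean field variational algorithms are often started at random, although most of their guarantees require a start near the truth. For the Stochastic Blockmodel (SBM) with two equal classes and known parameters, Sarkar, Wang and Mukherjee proved that batch co-ordinate ascent (BCAVI), started from fair coin flips, finds the communities with an explicit probability. In this paper, we give a short proof of their theorem. Each co-ordinate of the second update is a sum in which every edge affects at most two terms. The Cauchy--Schwarz inequality therefore gives its concentration, and one use of the Berry--Esseen bound gives its mean. The argument also strengthens the theorem: on a successful run every node is classified correctly after two iterations, and we obtain the exact asymptotic probability of success.
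\end{abstract}

\section{Introduction}\label{sec:intro}
Mean field inference replaces an intractable posterior by a product distribution, which is fitted by co-ordinate ascent~\cite{blei}. The objective is not concave, so the outcome may depend on the starting point. Community detection under the Stochastic Blockmodel (SBM)~\cite{holland} has become a standard problem in which to study this dependence.

Much of the theory for the SBM concerns either the global optimizer or an informative start. The optimizer is shown to be asymptotically normal in~\cite{bickel}. In~\cite{zhang}, the batch updates (BCAVI) are shown to attain the minimax rate when initialized near the truth. A thresholded variant for sparse graphs is analyzed in~\cite{lile}, and spectrally initialized variational EM in~\cite{liu}. Random starts are considered in~\cite{mukherjee}, and in~\cite{yin} for a variational family with pairwise dependence.

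Our subject is the main theorem of Sarkar, Wang and Mukherjee~\cite[Theorem~7]{swm}, whose arXiv version we follow in statements and numbering. It says that BCAVI with known parameters, initialized with i.i.d.\ Bernoulli$(\frac12)$ labels, converges to the truth with a probability larger than one half. This case is delicate because the noise in the first update is much larger than the signal. The proof in~\cite{swm} is the only one we know of. It bounds the class averages of the first iterate from both sides and treats four sign patterns. It rests on five auxiliary lemmas, involving the Berry--Esseen, McDiarmid and Littlewood--Offord inequalities. It then derives an $\ell_1$ contraction from the spectral norm bound of~\cite{lei}.

A similar difficulty arises for majority dynamics on Erd\H{o}s--R\'enyi graphs. There, \cite{benjamini} predicted that a small bias is amplified linearly at each round. The argument closest to ours is that of~\cite{fkm}, which bounds the mean and variance of the sum seen by a fixed node in the second round, and then uses two more rounds to reach all nodes. In~\cite{cklt}, a Chernoff bound is applied to a related count after exposing the edges within a neighborhood. Much sparser graphs are treated in~\cite{goel} by graph enumeration.

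In this article, we analyze the second update directly, at all nodes at once. The rank-two description of the signal and the normal approximation of the first update are ideas from~\cite{swm}. What we add is the observation that the $j$th term of the second update at any node depends only on row $j$ of the adjacency matrix. The terms thus form a read-two family in the sense of~\cite{glss}. Finner's inequality~\cite{finner}, a known route to concentration for such families~\cite{pelekis}, then controls them almost as if they were independent. The resulting bound is uniform over the nodes and replaces the class averages, the sign patterns and the contraction argument. We prove the case of Finner's inequality that we need, so the only limit theorems we quote are the Berry--Esseen bound and the central limit theorem.

\section{Setup and preliminaries}\label{sec:setup}
As in~\cite{swm}, the $n$ nodes are split into two classes $\cC_1,\cC_2$ of size $n/2$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent Bernoulli variables, with mean $p_0$ within a class and $q_0<p_0$ between classes. Throughout, we assume
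\begin{equation}\label{eq:regime}
p_0\asymp q_0\asymp p_0-q_0\asymp\rho_n,\qquad \rho_n\to0,\qquad n\rho_n^2/\log n\to\infty .
\end{equation}
The last condition is weaker than the condition $\rho_n\sqrt n/\log n\to\infty$ of~\cite{swm}. We write $J=\bone\bone^\top$ and $u=\icone-\ictwo$. Scalar functions act on vectors co-ordinatewise, and $O(\cdot)$ and $o(\cdot)$ terms for vectors refer to the norm $\|\cdot\|_\infty$.

\subsection{Mean field updates with known parameters}
Let $\psi_i\in[0,1]$ be the variational probability that node $i$ lies in $\cC_1$, and put
\[
t_0=\frac12\log\frac{p_0(1-q_0)}{q_0(1-p_0)},\qquad
\lambda_0=\frac1{2t_0}\log\frac{1-q_0}{1-p_0},\qquad
H=A-\lambda_0(J-I).
\]
With $g(r)=1/(1+e^{-r})$, the BCAVI updates are
\begin{equation}\label{eq:bcavi}
\psi^{(s+1)}=g\Big(4t_0H\big(\psi^{(s)}-\tfrac12\bone\big)\Big).
\end{equation}
In the centered variables $m^{(s)}=2\psi^{(s)}-\bone$, they read $m^{(s+1)}=\tanh(t_0Hm^{(s)})$.

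Off the diagonal, $\E H$ agrees with the rank-two matrix
\[
Q=\alpha_+\bone\bone^\top+\alpha_-uu^\top,\qquad
\alpha_+=\frac{p_0+q_0}2-\lambda_0,\qquad \alpha_-=\frac{p_0-q_0}2 .
\]
Its eigenvectors $\bone$ and $u$ are orthogonal, with eigenvalues $n\alpha_+$ and $n\alpha_-$. We denote their ratio by $\kappa=\alpha_+/\alpha_-$.

\section{Main results}\label{sec:main}
This section contains the statements and some comments on them; the proofs are collected in the Appendix. We first record the sizes of the parameters.

\begin{proposition}\label{prop:param}
Let $\tau=\frac12\log(p_0/q_0)$. Then $t_0=\tau+O(\rho_n)$ and $\kappa=\coth\tau-1/\tau+O(\rho_n)$. Moreover, $t_0\asymp1$, $\lambda_0\asymp\alpha_+\asymp\alpha_-\asymp\rho_n$, and $\kappa$ stays in a compact subset of $(0,1)$ for large $n$.
\end{proposition}

\subsection{Known \texorpdfstring{$p_0,q_0$}{p0, q0}}
The outcome of a run can be read off from its initialization. Write $x=2\psi^{(0)}-\bone$ and, with the convention $\operatorname{sign}(0)=1$, define
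\[
w=\operatorname{sign}(Q^2x),\qquad z=\tfrac12(\bone+w).
\]
Since $Q^2x$ is constant on each class, $w\in\{\pm u,\pm\bone\}$. Thus $z$ is either a true labeling, $\icone$ or $\ictwo$, or one of the uninformative labelings $\bone$ and $\bzero$.

\begin{theorem}[Behavior of random initializations]\label{thm:main}
Assume~\eqref{eq:regime}, and let $\psi_i^{(0)}$ be i.i.d.\ Bernoulli$(\frac12)$, independent of $A$. There is a constant $C_1>0$ such that, with probability $1-o(1)$, the updates~\eqref{eq:bcavi} satisfy
\begin{equation}\label{eq:conclusion}
\|\psi^{(2)}-z\|_1\le ne^{-\sqrt{n\rho_n}},\qquad
\|\psi^{(s)}-z\|_1\le ne^{-C_1n\rho_n}\quad\text{for all }s\ge3 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:prob}
\P\big(z\in\{\icone,\ictwo\}\big)=1-\frac2\pi\arctan(\kappa^2)+o(1).
\end{equation}
\end{theorem}

\begin{remark}
Both bounds in~\eqref{eq:conclusion} tend to zero, so rounding $\psi^{(2)}$ already gives $z$ exactly. Hence~\eqref{eq:prob} is also the probability that BCAVI recovers the communities. To leading order it depends only on $p_0/q_0$. The formula gives about $0.99$, $0.92$ and $0.79$ when this ratio is $2$, $10$ and $100$.
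\end{remark}

The theorem of Sarkar, Wang and Mukherjee follows, with its original constants.

\begin{corollary}[{Convergence for random initializations; \cite[Theorem~7]{swm}}]\label{cor:swm}
In the setting of Theorem~\ref{thm:main}, let $c_n\to\infty$ and $0\le\epsilon_n\to0$, and define
\[
c_\ell=\frac{(p_0-\lambda_0)+c(\lambda_0-q_0)}{c(p_0-\lambda_0)+(\lambda_0-q_0)},\qquad
c=\frac{(\lambda_0-q_0)(1-\epsilon_n)}{(p_0-\lambda_0)(1+\epsilon_n)}-\eta,
\]
where $\eta>0$ is fixed and, as in~\cite{swm}, small enough that $c>0$. For all large $n$, with probability at least $1-\frac{\arctan(c_\ell)-\arctan(c_\ell^{-1})}{\pi}$, there is $z_0\in\{\icone,\ictwo\}$ such that
\begin{equation}\label{eq:swm}
\|\psi^{(s)}-z_0\|_1\le n\exp(-\rho_nn/\sqrt{c_n})+\frac{c_n}{n\rho_n}\|\psi^{(s-1)}-z_0\|_1
\qquad\text{for all }s\ge3 .
\end{equation}
\end{corollary}

\begin{remark}
The separation $p_0-q_0\asymp\rho_n$ is not repeated in the statement of~\cite[Theorem~7]{swm}, but its proof uses it through Proposition~2 of that paper. It cannot be dropped. With high probability all degrees are $O(n\rho_n)$, and then every $\psi_i^{(s)}$, $s\ge1$, is at distance at least $\frac12\exp(-O(t_0n\rho_n))$ from $\{0,1\}$. If $p_0-q_0=o(\rho_n)$, then $t_0\to0$, and iterating~\eqref{eq:swm} contradicts this bound when $c_n$ grows slowly enough.
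\end{remark}

\subsection{Fixed estimates of \texorpdfstring{$p_0,q_0$}{p0, q0}}
The proof uses very little about the values of $t_0$ and $\lambda_0$. It therefore also gives a counterpart of~\cite[Corollary~8]{swm}.

\begin{corollary}[Using parameter estimates]\label{cor:est}
In the setting of Theorem~\ref{thm:main}, run~\eqref{eq:bcavi} with non-random values $\hat t,\hat\lambda$ in place of $t_0,\lambda_0$. Suppose that $\hat t$ is bounded below by a positive constant and $0\le\hat\lambda\le\frac{p_0+q_0}2$, and put $\hat\kappa=(p_0+q_0-2\hat\lambda)/(p_0-q_0)$. Then, with probability at least $1-\frac2\pi\arctan(\hat\kappa^2)-o(1)$, the bounds~\eqref{eq:conclusion} hold with $z=\icone$ or $z=\ictwo$.
\end{corollary}

\section{Discussion}\label{sec:conc}
Although the updates are nonlinear, their first two iterations act like two steps of the power method for $Q$. A run succeeds when the component of $Q^2x$ along $u$ exceeds the component along $\bone$. This explains the factor $\kappa^2$ in~\eqref{eq:prob}. It also shows that the failures come from $\lambda_0$ lying below the average edge density: by Corollary~\ref{cor:est}, the choice $\hat\lambda=(p_0+q_0)/2$ succeeds with probability tending to one.

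The density condition compares a signal of order $n\rho_n^{3/2}$ in the second update with a noise of order $\sqrt{n\rho_n\log n}$. In sparser graphs one would have to follow further iterations. Their terms no longer depend on single rows of $A$, and methods such as those of~\cite{goel} may be needed. We have not considered parameters that are estimated from $A$. When they are updated jointly with $\psi$, random initializations behave very differently~\cite{swm}.

\appendix
\section{Proofs of main results}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
By~\eqref{eq:regime}, $\tau$ stays in a compact subset of $(0,\infty)$. Since $\log\frac{1-q_0}{1-p_0}=2\alpha_-(1+O(\rho_n))$, we have $t_0=\tau+O(\rho_n)$ and $\lambda_0=(\alpha_-/\tau)(1+O(\rho_n))$. Also $(p_0+q_0)/2=\alpha_-\coth\tau$, which gives the formula for $\kappa$. Finally, $0<\coth\tau-1/\tau<1$, because $\tanh\tau<\tau$ and $\coth\tau-1=2/(e^{2\tau}-1)<1/\tau$. The remaining claims follow by compactness.
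\end{proof}

The proof of Theorem~\ref{thm:main} uses two lemmas, one for the fluctuations of an update and one for its mean. They are stated and proved directly after it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=\ip{x,\bone}/\sqrt n$ and $Y=\ip{x,u}/\sqrt n$, so that
\begin{equation}\label{eq:Q2}
Q^2x=n^{3/2}\alpha_-^2\,(\kappa^2X\bone+Yu).
\end{equation}
For $\delta>0$, let $G_\delta$ be the set of $x\in\{\pm1\}^n$ with $|X|,|Y|\le1/\delta$ and $|\kappa^2X\pm Y|\ge\delta$ for both signs. Fix $\delta$ and condition on $x\in G_\delta$; this fixes $w$ and $z$. All estimates below are uniform over $G_\delta$.

Since $1-g(r)=g(-r)\le e^{-r}$, the update~\eqref{eq:bcavi} gives
\begin{equation}\label{eq:margin}
\|\psi^{(s+1)}-z\|_1\le n\exp\Big(-2t_0\min_i w_i(Hm^{(s)})_i\Big).
\end{equation}
The co-ordinate $m^{(1)}_j=\tanh(t_0(Hx)_j)$ depends only on row $j$ of $A$. We may therefore apply Lemma~\ref{lem:conc} to $m^{(1)}$, and also to the fixed vector $w$. With probability at least $1-4/n$,
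\begin{equation}\label{eq:event}
Hm^{(1)}=\E(Hm^{(1)})+O(\sqrt{n\rho_n\log n}),\qquad
Hw=\E(Hw)+O(\sqrt{n\rho_n\log n}).
\end{equation}
By~\eqref{eq:regime}, these errors are $o(n\rho_n^{3/2})$. We work on this event and take $n$ large.

\medskip
\textbf{The second iteration.} By~\eqref{eq:event} and Lemma~\ref{lem:mean},
\[
Hm^{(1)}=\gamma Q^2x+o(n\rho_n^{3/2}),\qquad\text{where }\gamma\asymp(n\rho_n)^{-1/2}.
\]
By~\eqref{eq:Q2} and the definition of $w$, it follows that
\[
\min_i w_i(Hm^{(1)})_i\ge\delta\gamma n^{3/2}\alpha_-^2-o(n\rho_n^{3/2})=\Omega(n\rho_n^{3/2}).
\]
As $n\rho_n^{3/2}\gg\sqrt{n\rho_n}$, inequality~\eqref{eq:margin} gives $\|\psi^{(2)}-z\|_1\le ne^{-\sqrt{n\rho_n}}\le1$.

\medskip
\textbf{Later iterations.} We have $Qw=n\alpha w$, where $\alpha=\alpha_-$ if $w=\pm u$ and $\alpha=\alpha_+$ if $w=\pm\bone$. Since $\E(Hw)=Qw+O(\rho_n)$, \eqref{eq:event} gives $Hw=n\alpha w+o(n\rho_n)$. Suppose that $\|\psi^{(s)}-z\|_1\le1$. The entries of $H$ lie in $[-1,1]$, so
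\[
\|Hm^{(s)}-Hw\|_\infty\le\|m^{(s)}-w\|_1\le2 .
\]
Hence $\min_iw_i(Hm^{(s)})_i\ge n\alpha/2$, and~\eqref{eq:margin} gives $\|\psi^{(s+1)}-z\|_1\le ne^{-t_0n\alpha}\le1$. By induction, \eqref{eq:conclusion} holds, with a constant $C_1$ chosen so that $t_0\alpha_\pm\ge C_1\rho_n$.

\medskip
\textbf{The initialization.} We have shown that, for each $\delta$ and all large $n$, \eqref{eq:conclusion} fails with probability at most $\P(x\notin G_\delta)+4/n$. The sums of $x$ over $\cC_1$ and $\cC_2$ are independent sums of $n/2$ fair signs. By the central limit theorem, $(X,Y)$ converges in law to a standard bivariate normal vector. As $\kappa$ is bounded, it suffices to argue along subsequences on which $\kappa$ converges. Then $\kappa^2X\pm Y$ have non-degenerate normal limits, so $\limsup_n\P(x\notin G_\delta)\to0$ as $\delta\to0$. Thus~\eqref{eq:conclusion} holds with probability $1-o(1)$.

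By~\eqref{eq:Q2}, $w=\pm u$ if $|Y|>\kappa^2|X|$, and $w=\pm\bone$ if $|Y|<\kappa^2|X|$. The second region is a double cone of total angle $4\arctan(\kappa^2)$. The rotation invariance of the normal limit now gives~\eqref{eq:prob}.
\end{proof}

We turn to the two lemmas. In both we use that $|H_{ij}|\le1$ and $\E|H_{ij}|\le v$, where $v:=p_0+\lambda_0\asymp\rho_n$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $y\in[-1,1]^n$ be a random vector such that each $y_j$ is a function of row $j$ of $A$. For large $n$,
\[
\P\Big(\|Hy-\E(Hy)\|_\infty>4\sqrt{nv\log n}\Big)\le 2/n .
\]
\end{lemma}

\begin{proof}
If each $f_j\ge0$ is a function of row $j$ of $A$, then
\begin{equation}\label{eq:finner}
\E\prod_jf_j\le\prod_j(\E f_j^2)^{1/2}.
\end{equation}
This is a case of Finner's inequality~\cite{finner}. To see it, note that the variable $A_{kl}$ enters only $f_k$ and $f_l$. Let $\E_{kl}$ denote the average over $A_{kl}$ alone. By Cauchy--Schwarz, replacing $f_k$ and $f_l$ by $(\E_{kl}f_k^2)^{1/2}$ and $(\E_{kl}f_l^2)^{1/2}$ does not decrease the left side. The new functions depend only on their own rows, no longer involve $A_{kl}$, and have the same second moments. After this has been done for all $k<l$, every factor is a constant, and~\eqref{eq:finner} follows.

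Fix $i$ and put $D_j=H_{ij}y_j-\E(H_{ij}y_j)$. Because $H_{ij}=H_{ji}$, the variable $D_j$ is a function of row $j$. It has mean zero, $|D_j|\le2$ and $\E D_j^2\le v$. For $|\theta|\le\frac14$, use~\eqref{eq:finner} and the inequality $e^r\le1+r+r^2$ on $[-1,1]$ to get
\[
\E e^{\theta\sum_jD_j}\le\prod_j\big(\E e^{2\theta D_j}\big)^{1/2}\le(1+4\theta^2v)^{n/2}\le e^{2n\theta^2v}.
\]
Take $\theta=\pm\sqrt{\log n/(nv)}$, which tends to zero. Markov's inequality gives $\P(|\sum_jD_j|>4\sqrt{nv\log n})\le2n^{-2}$, and a union bound over $i$ completes the proof.
\end{proof}

For the mean we use the Berry--Esseen bound~\cite[Section~XVI.5]{feller} in the following form. Let $S$ be a sum of independent variables, each within distance $1$ of its own mean, and let $S$ have mean $\mu$ and variance $\varsigma^2>0$. Then, with $\Phi$ the standard normal distribution function and $C_0$ an absolute constant,
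\begin{equation}\label{eq:be}
\sup_r\Big|\P(S>r)-\Phi\Big(\frac{\mu-r}{\varsigma}\Big)\Big|\le\frac{C_0}{\varsigma}.
\end{equation}

\begin{lemma}[Mean of the second update]\label{lem:mean}
Let $\sigma^2=\frac n2\big(p_0(1-p_0)+q_0(1-q_0)\big)$ and $\gamma=\sqrt{2/\pi}\,/\sigma$. For fixed $K$, uniformly over $x\in\{\pm1\}^n$ with $|\ip{x,\bone}|,|\ip{x,u}|\le K\sqrt n$,
\[
\E\big(H\tanh(t_0Hx)\big)=\gamma Q^2x+o(n\rho_n^{3/2}).
\]
\end{lemma}

\begin{proof}
Fix $i\ne j$ and let $S=(Hx)_j=\sum_{k\ne j}H_{jk}x_k$. Given $A_{ij}$, this is a sum of independent terms, with mean $\mu=(Qx)_j+O(1)$ and variance $\varsigma^2=\sigma^2+O(\rho_n)$.

We use the standard representation of a sigmoid as a random threshold. Let $L$ be independent of $A$, with the logistic distribution function $r\mapsto g(2t_0r)$. Then $\tanh(t_0r)=2\P(L<r)-1$ and $\E|L|=O(1/t_0)=O(1)$. Applying~\eqref{eq:be} for each value of $L$, and then using that $\Phi$ is Lipschitz, we obtain
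\begin{align*}
\E[\tanh(t_0S)\mid A_{ij}]&=2\P(S>L\mid A_{ij})-1\\
&=2\,\E_L\Phi\Big(\frac{\mu-L}{\varsigma}\Big)-1+O(1/\sigma)
=2\Phi\Big(\frac{(Qx)_j}{\varsigma}\Big)-1+O(1/\sigma).
\end{align*}
Here $(Qx)_j=O(\rho_n\sqrt n)$ and $\varsigma\sim\sigma\asymp\sqrt{n\rho_n}$, so the last argument of $\Phi$ is $O(\sqrt{\rho_n})$ and tends to zero. Also $1/\sigma=o(\sqrt{\rho_n})$, because $n\rho_n^2\to\infty$. Linearizing $\Phi$ at zero gives
\[
\E[\tanh(t_0S)\mid A_{ij}]=\gamma(Qx)_j+o(\sqrt{\rho_n}),
\]
uniformly in $i$, $j$ and the value of $A_{ij}$. Multiply by $H_{ij}$, take expectations and sum over $j\ne i$. Since $\E H_{ij}=Q_{ij}$ and $\E|H_{ij}|=O(\rho_n)$,
\[
\E\big(H\tanh(t_0Hx)\big)_i=\gamma\sum_{j\ne i}Q_{ij}(Qx)_j+o(n\rho_n^{3/2}).
\]
The missing term $\gamma Q_{ii}(Qx)_i$ is $O(\rho_n^{3/2})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:swm}]
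For large $n$ we have $1/\sqrt{c_n}\le C_1$, so~\eqref{eq:conclusion} implies~\eqref{eq:swm} with $z_0=z$, even without its last term. It remains to compare the probabilities.

Let $h(r)=(1-r)/(1+r)$. On $[0,1]$ this function is its own inverse and has $h'\le-\frac12$. Since $p_0-\lambda_0=\alpha_-(1+\kappa)$ and $\lambda_0-q_0=\alpha_-(1-\kappa)$, we have $0<c\le h(\kappa)-\eta$, and therefore $h(c)\ge\kappa+\eta/2$. The same two identities give $(c_\ell-1)/(c_\ell+1)=\kappa h(c)$. Hence
\[
\arctan(c_\ell)-\arctan(c_\ell^{-1})=2\arctan\frac{c_\ell-1}{c_\ell+1}\ge2\arctan\Big(\kappa^2+\frac{\kappa\eta}2\Big).
\]
By Proposition~\ref{prop:param}, the probability claimed in the corollary is thus smaller than $1-\frac2\pi\arctan(\kappa^2)$ by at least a positive constant. This margin absorbs the $o(1)$ terms in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
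Define $H$, $Q$, $\alpha_+$ and $w$ using $\hat\lambda$, so that $\kappa$ becomes $\hat\kappa$, which is bounded. The two lemmas use only that $t_0$ is bounded below by a positive constant and that $0\le\lambda_0=O(\rho_n)$. The proof of Theorem~\ref{thm:main} uses in addition the bound $\alpha_+=\Omega(\rho_n)$, but only when $w=\pm\bone$. It therefore applies unchanged on the event $w=\pm u$, whose probability is $1-\frac2\pi\arctan(\hat\kappa^2)+o(1)$.
\end{proof}

\end{document}
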